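\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\eps}{\epsilon}

\title{Sparser Additive Spanners Below the $n^{4/3}$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $+\beta$ additive spanner of a graph is a subgraph in which no distance grows by more than $\beta$. Error $+6$ is achievable with $O(n^{4/3})$ edges, and any polynomial saving in size forces polynomial error [Abboud and Bodwin, JACM 2017]. The rate at which error can be exchanged for size below this threshold is unknown. For small polynomial $\beta$, spanners with $n^{4/3+o(1)}/\beta^{7/9}$ edges were given by [Bodwin and Vassilevska Williams, SODA 2016]. Emulators, which need not be subgraphs, were given with $\Oish(n^{4/3}/\beta^{5/3})$ edges by [Kogan and Parter, ICALP 2023].

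We construct $+\beta$ spanners with $O_\eps(n^{4/3}/\beta^{5/3-\eps})$ edges for all $6\le\beta\le n^{\delta}$, where $\delta=\Omega(\eps^2)$. This more than doubles the exponent for spanners and brings it arbitrarily close to the Kogan--Parter exponent for emulators. The proof combines path-buying with a density increment argument for exact distance preservers.
\end{abstract}

\section{Introduction}
A basic goal of graph sparsification is to replace an input graph by one with far fewer edges and nearly the same distances. The replacement is called a spanner if it is a subgraph of the input, and an emulator if it may use arbitrary weighted edges. We study the case where the error in each distance is purely additive. All input graphs are undirected and unweighted.

\begin{definition}
A subgraph $H$ of $G=(V,E)$ is a $+\beta$ additive spanner if $d_H(s,t)\le d_G(s,t)+\beta$ for all $s,t\in V$.
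\end{definition}

Every $n$-vertex graph has a $+2$ spanner with $\Oish(n^{3/2})$ edges \cite{ACIM99} and a $+6$ spanner with $O(n^{4/3})$ edges \cite{BKMP}. The sequence stops there: by \cite{AB17}, both spanners and emulators with $n^{4/3-\Omega(1)}$ edges need error $n^{\Omega(1)}$. This leaves the problem of determining the tradeoff between size and error below $n^{4/3}$.

At linear size, the best known errors are about $n^{0.403}$ for spanners \cite{TZ23} and $n^{0.191}$ for emulators \cite{Hop}. Near the threshold, upper bounds take the form $n^{4/3+o(1)}/\beta^{\gamma}$. The best published exponents that we know of are $\gamma=7/9$ for spanners \cite{BV16} and $\gamma=5/3$ for emulators \cite{KP23}. At both ends, then, the known cost of insisting on a subgraph has been more than a squaring of the error. We close this gap in the upper bounds at the dense end.

\begin{theorem}\label{thm:main}
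For every $\eps\in(0,1)$ there is a $\delta=\Omega(\eps^2)$ such that, for all $6\le\beta\le n^\delta$, every $n$-vertex graph has a $+\beta$ additive spanner with $O_\eps(n^{4/3}/\beta^{5/3-\eps})$ edges.
\end{theorem}

In particular, for small $x>0$ there are spanners with $O_x(n^{4/3-x})$ edges and error $n^{(3/5+O(\sqrt x))x}$, where the error in \cite{BV16} is $n^{9x/7+o(1)}$. The size bound has no logarithmic or $n^{o(1)}$ factors, so it is meaningful for constant $\beta$ too. The construction is deterministic and runs in polynomial time.

Theorem \ref{thm:main} does not settle the tradeoff. We have no matching lower bound, the constant hidden in $\delta$ is very small, and we do not improve the bounds at linear size.

\section{Technical Overview}
We use the clustering and path-buying framework of \cite{BKMP, BV16}. As in \cite{TZ23}, a bought path is recorded as a list of demand pairs in the clusters it crosses, and edges are chosen only at the end. As in \cite{Hop}, the progress made by a path is measured by the volume near a prefix and a suffix that already have small error.

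Suppose we aim for error $O(r)$ and average degree $\Delta$, and ignore factors of $r^{O(\eps)}$. A cluster with radius $r$ and $b$ vertices has a boundary of about $b/r$ vertices, and a budget of $\Delta b$ edges. Imagine that each distance across a cluster could be preserved exactly at the price of one edge, as it can in an emulator. There would then be two cases.
\begin{itemize}
\item If $b\le\Delta r^2$, we can afford to preserve all distances between boundary vertices. Paths cross the cluster with no error.
\item If $b>\Delta r^2$, we insert a $+6$ spanner of the cluster, and we can still afford to preserve $\Delta^2r^2$ distances of our choice.
\end{itemize}
A prefix with error $O(r)$ can cross $r$ clusters of the second kind, so it has $\Delta r^3$ vertices nearby. Path-buying then sends at most $n/(\Delta r^3)$ paths through each cluster. This is affordable when $n\le\Delta^3r^5$, which gives $n\Delta=n^{4/3}/r^{5/3}$.

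The difficulty is that a spanner pays for every edge of a path. The best general bound for preserving $p$ distances in a $b$-vertex graph is $\Oish(b+(bp)^{2/3})$ \cite{BV16, GP26}. At $b=\Delta r^2$ and $p=\Delta^2r^2$, it charges $r^{2/3}$ edges per pair. Bodwin \cite{Bod21} showed that $O(p)$ edges suffice when $p=\Omega(b^2/\mathrm{RS}(b))$, where $\mathrm{RS}$ is the Ruzsa--Szemer\'edi function. That would be enough for constant $r$. It is not enough for polynomial $r$, because $\mathrm{RS}(b)=b^{o(1)}$.

We show that $r^\eps$ edges per pair suffice, beyond the budget of the cluster (Lemma \ref{lem:preserver}). A counterexample would give a dense system of long chains in a partial order, none of which has a detour. We prove that every such system contains a polynomially denser one whose chains are still long. Repeating this a constant number of times gives a contradiction.

\section{Preliminaries}
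We write $B(v,r)$ for the set of vertices within distance $r$ of $v$ in $G$. Constants in $O_\eps(\cdot)$ may depend on $\eps$, and logarithms are in base $2$. A \emph{distance preserver} \cite{CE06} for a set of demand pairs is a subgraph in which every demand pair keeps its exact distance. It is \emph{minimal} if no edge can be deleted from it. We use two standard constructions, both of which run in deterministic polynomial time.

\begin{lemma}[\cite{ADDJS93, BKMP}]\label{lem:known}
Every $n$-vertex graph $G$ has a subgraph $H$ with $O(n^{5/4})$ edges and $d_H\le 7d_G$, called a $7$-spanner. It also has a $+6$ additive spanner with $O(n^{4/3})$ edges.
\end{lemma}

For elements of a finite partially ordered set (poset), let
\[
F(x)=\{v: v\ge x\},\qquad P(y)=\{v:v\le y\},\qquad I(x,y)=F(x)\cap P(y).
\]
We call $I(x,y)$ an \emph{interval}.

\begin{definition}
A \emph{line system} is a finite poset together with a family of chains, called \emph{lines}, with the following property.
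\begin{itemize}
\item (No Detours) If distinct lines $a$ and $b$ both contain $v$, and $w\in b$ satisfies $w>v$, then there is no $x\in a$ with $w\le x$.
\end{itemize}
A line system with $N\ge1$ elements is a \emph{$(K,L,\rho)$-system} if every element lies on exactly $K\ge 1$ lines, there are at most $NK/L$ lines, and there are at most $\rho KN$ pairs $x\le y$.
\end{definition}

An \emph{incidence} is a line together with one of its elements. The \emph{degree} of an element is the number of lines containing it. The No Detours property is kept when we pass to an induced subposet, delete lines, delete incidences, or cut a line into disjoint chains. It implies that two lines share at most one element. In a $(K,L,\rho)$-system, consecutive elements of lines therefore give at least $NK-NK/L$ distinct comparable pairs. Hence
\begin{equation}\label{eq:half}
L\ge2\quad\Longrightarrow\quad \rho\ge 1/2.
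\end{equation}

\begin{lemma}\label{lem:regular}
Suppose a line system has at most $S$ elements and $J>0$ incidences, and every line has exactly $h\ge2$ elements. Let $\sigma\ge S^2/J$ and $g=4\log(8\sigma)$. Then there is a $(K,h/g,g\sigma)$-system with $K\ge J/(4S)$.
\end{lemma}
\begin{proof}
Two lines share at most one element, so all degrees are at most $S$, and $\sigma\ge1$. Elements of degree at least $J/(2S)$ account for at least $J/2$ incidences. Their degrees lie in at most $\log(8\sigma)$ ranges $[K,2K)$, where $K$ is a power of two with $J/(4S)<K\le S$. Keep only the $N$ elements in the range with the most incidences, and delete incidences until every degree equals $K$. Then $NK\ge J/g$. There are at most $J/h\le NKg/h$ lines, and at most $S^2\le\sigma J\le g\sigma KN$ comparable pairs.
\end{proof}

\section{Dense Distance Preservers}
The goal of this section is the following bound.

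\begin{lemma}\label{lem:preserver}
There is an absolute constant $c_0$ with the following property. Let $\eps\in(0,1)$, let $r$ be an integer that is sufficiently large in terms of $\eps$, and let $\Delta\ge r^{c_0/\eps^2}$. Consider a graph with $b\le\Delta r^3$ vertices and $p$ demand pairs, each at distance at most $r$. Then every minimal distance preserver has at most $r^\eps p+\Delta b$ edges.
\end{lemma}

Most of the work is in the density increment step.

\begin{lemma}\label{lem:step}
Let $m$ be a positive integer, let $\eta=1/(4m)$, and let $L$ be sufficiently large in terms of $m$. Suppose there is a $(K,L,L^\mu)$-system with $K\ge6$ and $0\le\mu\le m$. Then there is a $(K',L',(L')^{\mu-\eta/4})$-system with $K'\ge K/L^{6m}$ and $\sqrt L\le L'\le L$.
\end{lemma}

\begin{proof}
Implicit constants in this proof may depend on $m$. Let $N$ be the number of elements, and put
\[
\rho=L^\mu,\qquad C=\rho K,\qquad W=400C/L.
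\]
We have $\sum_v|F(v)|=\sum_v|P(v)|\le CN$. Delete every element with $|F(v)|>4C$ or $|P(v)|>4C$. At least $N/2$ elements remain, each of degree $K$. From now on $F$, $P$ and $I$ refer to the remaining poset. Call a pair $x\le y$ \emph{thin} if $|I(x,y)|\le W$.

\paragraph{Case 1: there are more than $CN/L^\eta$ thin pairs.}
Let $U_s$ be the set of $t$ such that $(s,t)$ is thin, and let $p_s$ be the number of lines meeting $U_s$. If a line meets $U_s$, then $s$ is at most its greatest element. So
\[
\sum_s p_s\le 4C\cdot\frac{NK}{L}\le \frac{4K}{L^{1-\eta}}\sum_s|U_s|.
\]
Choose a nonempty $U=U_s$ that meets at most $4K|U|/L^{1-\eta}$ lines. Note that $|U|\le4C$. For $x\le y$ in $U$ we have $I(x,y)\subseteq I(s,y)$, so $|I(x,y)|\le W$. Counting triples $x\le v\le y$ in $U$ gives
\[
\sum_{v\in U}|F(v)\cap U|\cdot|P(v)\cap U|\le |U|^2W\le 4CW|U|.
\]
For at least half of the elements of $U$, one of the two factors is at most $\sqrt{8CW}\le57C/\sqrt L$. It is the same factor on a subset $U'$ with $|U'|\ge|U|/4$. Then $U'$ contains at most $57C|U'|/\sqrt L$ comparable pairs, so it induces a $(K,L^{1-\eta}/16,57L^{\mu-1/2})$-system. We may take $K'=K$ and $L'=L^{1-3\eta/2}$, because
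\[
(1-3\eta/2)(\mu-\eta/4)\ge\mu-\eta/4-3\eta m/2\ge\mu-7/16>\mu-1/2.
\]

\paragraph{Case 2: there are at most $CN/L^\eta$ thin pairs.}
We will find the denser system inside the interval of a thin pair.

Say that a line is \emph{calm} at its element $v$ if $v$ has a predecessor $v^-$ and a successor $v^+$ on the line, and
\[
|F(v^-)|-|F(v^+)|\le W/2\qquad\text{and}\qquad |P(v^+)|-|P(v)|\le W/2.
\]
These differences are nonnegative. Along a line they telescope, with sums at most $8C$ and $4C$ respectively. So a line fails to be calm at no more than $2+24C/W=2+0.06L\le L/16$ of its elements, and at most $NK/16$ incidences are not calm.

Call $v$ \emph{rich} if at least $K/2$ lines are calm at $v$. At least $N/2-N/8=3N/8$ elements are rich. Cut the sequence of rich elements on each line into \emph{blocks} of exactly $\ell=\lfloor L/8\rfloor$ elements, discarding fewer than $\ell$. This discards at most $NK/8$ incidences, so there are at least $2NK/L$ blocks.

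\begin{proposition}\label{prop:thin}
Every block is contained in $I(x,y)$ for at least $K^2/6$ thin pairs $(x,y)$.
\end{proposition}
\begin{proof}
Suppose the block comes from line $a$, and has least element $v$ and greatest element $z$. Pick a line other than $a$ that is calm at $v$, and let $x$ and $x'$ be the predecessor and successor of $v$ on it. Pick a line that is calm at $z$, and let $y$ be the successor of $z$ on it. Different choices give different pairs $(x,y)$, and there are at least $(K/2-1)K/2\ge K^2/6$ choices.

The interval $I(x,y)$ contains the block. By No Detours, $x'\not\le z$, so $F(x')$ and $P(z)$ are disjoint. Therefore
\[
I(x,y)\subseteq \big(F(x)\setminus F(x')\big)\cup\big(P(y)\setminus P(z)\big).
\]
By calmness, each of the two sets on the right has at most $W/2$ elements.
\end{proof}

To gain density, we need the number of pairs surrounding a block to be nearly the square of the size of their intervals. Put
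\[
\lambda=L^{\eta/8},\qquad W_0=K/L^{5m},\qquad M=192m^2+1,\qquad T=2\cdot3^M,\qquad h=\lfloor(\ell-1)/T\rfloor.
\]
Then $h=\Omega(L)$ and $W/W_0\le L^{6m}<\lambda^M$. Call a block \emph{good} if, for some $S\in[W_0,W]$, there are at least $S^2/\lambda^2$ pairs $(s,t)$ such that $|I(s,t)|\le S$ and $I(s,t)$ contains at least $h$ elements of the block. Otherwise call it \emph{bad}.

\begin{proposition}\label{prop:good}
At least $NK/L$ blocks are good.
\end{proposition}
\begin{proof}
If not, then at least $NK/L$ blocks are bad. There are at most $CN$ comparable pairs. By Proposition \ref{prop:thin}, some interval $\Lambda$ with $|\Lambda|\le W$ contains a family of
\[
A\ge\frac{NK}{L}\cdot\frac{K^2}{6CN}=\frac{K^2}{6\rho L}
\]
bad blocks. Since $L$ is large,
\begin{equation}\label{eq:W0}
\frac{A^2}{4T^2W^3}\ge\frac{KL}{144\cdot400^3\,T^2\rho^5}\ge W_0.
\end{equation}

We first join pieces of these blocks into a chain whose intervals are all large. For $0\le i\le T$, let \emph{mark} $i$ of a block be its $(1+ih)$-th smallest element. Choose $a_1$ uniformly from the family. For $1\le i<T$, choose $a_{i+1}$ uniformly among the blocks of the family that have the same mark $i$ as $a_i$. By induction, each $a_i$ is uniform on the family. Let $x_{i-1}$ and $x_i$ be marks $i-1$ and $i$ of $a_i$. This defines a chain $x_0<x_1<\dots<x_T$ in $\Lambda$.

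Fix $1\le i<T$. Let $d(y)$ be the number of blocks of the family whose mark $i$ is $y$, and put $D=A/(2TW)$. The probability that $d(x_i)<D$ is at most $WD/A=1/(2T)$. A block is determined by any two of its elements, so $(x_{i-1},x_i,x_{i+1})$ equals a given triple $(x,y,z)$ with $d(y)\ge D$ with probability at most $1/(AD)$. At most $W^2W_0$ triples $x\le y\le z$ in $\Lambda$ have $|I(x,z)|<W_0$. Using \eqref{eq:W0},
\[
\Pr\big[|I(x_{i-1},x_{i+1})|<W_0\big]\le\frac1{2T}+\frac{W^2W_0}{AD}\le\frac1T.
\]
By a union bound over the $T-1$ values of $i$, we can fix an outcome with $|I(x_{i-1},x_{i+1})|\ge W_0$ for every $i$.

Now start with the index range $[p,q]=[0,T]$. While $q-p>2$, split the range into equal thirds $[p,p']$, $[p',q']$ and $[q',q]$. If $I(x_p,x_{p'})$ or $I(x_{q'},x_q)$ has fewer than $|I(x_p,x_q)|/\lambda$ elements, move to that third. Otherwise stop. We cannot make $M$ moves, since that would give $q-p=2$ and $|I(x_p,x_q)|<W/\lambda^M<W_0$.

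So we stop at a range where $S=|I(x_p,x_q)|$ lies in $[W_0,W]$ and both outer intervals have at least $S/\lambda$ elements. For every $s\in I(x_p,x_{p'})$ and $t\in I(x_{q'},x_q)$,
\[
I(x_{p'},x_{q'})\subseteq I(s,t)\subseteq I(x_p,x_q).
\]
The leftmost interval contains at least $h$ elements of $a_{p'+1}$. That block is therefore good, a contradiction.
\end{proof}

Round the parameter of each good block up to the form $W/2^i$. There are $O(\log L)$ possible values, so $\Omega(NK/(L\log L))$ good blocks share one value $S\in[W_0,W]$. Each of these has at least $S^2/(4\lambda^2)$ witnessing pairs. All of these pairs are thin, and there are at most $\rho KN/L^\eta$ thin pairs. Hence a single interval with at most $S$ elements contains $h$ elements from each of
\[
\Omega\left(\frac{S^2L^{3\eta/4}}{\rho L\log L}\right)
\]
blocks. Take these $h$-element chains as the lines of a system on that interval. It has at least $S^2/\sigma$ incidences, where $\sigma=L^{\mu-2\eta/3}$. Lemma \ref{lem:regular}, with $g=O(\log L)$, gives a $(K',\Omega(L/\log L),L^{\mu-\eta/2})$-system with
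\[
K'\ge S/(4\sigma)\ge W_0/(4\sigma)\ge K/L^{6m}.
\]
We may take $L'=L^{1-\eta/(8m)}$, because $(1-\eta/(8m))(\mu-\eta/4)\ge\mu-3\eta/8>\mu-\eta/2$. This proves Lemma \ref{lem:step}.
\end{proof}

\begin{lemma}\label{lem:nosystem}
Let $m$ be a positive integer and let $L$ be sufficiently large in terms of $m$. There is no $(K,L,L^m)$-system with $K\ge L^{103m^3}$.
\end{lemma}
\begin{proof}
Given such a system, apply Lemma \ref{lem:step} a total of $16m^2+1$ times. Each application lowers $\mu$ by $1/(16m)$, so the last one starts from $\mu=0$. The length parameter stays between $L$ and a positive power of $L$ that depends only on $m$. The degree stays at least $K/L^{102m^3}\ge6$. So every application is valid. The result is a $(K',L',(L')^{-1/(16m)})$-system with $L'$ large, which contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:preserver}]
Let $H$ be a minimal preserver, and suppose it has more than $r^\eps p+\Delta b$ edges. Fix a shortest path in $H$ for each demand. By minimality, we can assign each edge to one demand all of whose shortest paths in $H$ use that edge.

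Order $V(H)\times\{0,\dots,r\}$ by setting $(u,i)\le(v,j)$ if $i\le j$ and $H$ has a walk from $u$ to $v$ with exactly $j-i$ edges. Each demand $(s,t)$ gives a chain: for every edge assigned to it, traversed by its path from $u$ to $u'$, include the element $(u,d_H(s,u))$.

We check No Detours. Suppose the chains of distinct demands $a=(s,t)$ and $a'$ both contain $(u,i)$. Their paths leave $u$ along their own assigned edges $e$ and $e'$, and $e\ne e'$. Suppose that $(u,i)<(w,j)\le(x,j')$, where $(w,j)$ is on the chain of $a'$ and $(x,j')$ is on the chain of $a$. Follow the path of $a$ from $s$ to $u$, the path of $a'$ from $u$ to $w$, a walk with $j'-j$ edges from $w$ to $x$, and the path of $a$ from $x$ to $t$. This walk has $d_H(s,t)$ edges, so it is a shortest path. It must contain $e$, and since $e$ joins vertices at distances $i$ and $i+1$ from $s$, it must do so as its $(i+1)$-th edge. But that edge is $e'$, a contradiction.

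Cut the chains into lines of exactly $h=\lfloor r^\eps\rfloor$ elements, discarding at most $r^\eps p$ incidences. There remain $J>\Delta b$ incidences on at most $S=2br$ elements, so $S^2/J\le4r^5$. For large $r$, Lemma \ref{lem:regular} gives a $(K,r^{\eps/2},r^6)$-system with $K\ge\Delta/(8r)$. Put $L=r^{\eps/2}$ and $m=\lceil12/\eps\rceil\le13/\eps$. Then $r^6\le L^m$, and $K\ge L^{103m^3}$ if $c_0=2\cdot10^5$. This contradicts Lemma \ref{lem:nosystem}.
\end{proof}

\section{Construction}
We now turn the preserver bound into a spanner.

\begin{lemma}\label{lem:spanner}
Let $\eps\in(0,1)$, and let $r$ be an integer that is sufficiently large in terms of $\eps$. Let $\Delta$ be an integer with
\[
\Delta\ge r^{c_0/\eps^2},\qquad \Delta\ge n^{1/4},\qquad \Delta^3r^5\ge n.
\]
Then every $n$-vertex graph $G$ has a $+566r$ additive spanner with $O_\eps(r^{5\eps}n\Delta)$ edges.
\end{lemma}

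\begin{proof}
Put $\omega=r^\eps$ and $k=\lceil3/\eps\rceil$, and assume $r\ge20^k$. A vertex is \emph{heavy} if its degree is at least $\Delta$. An edge is \emph{light} if it has an endpoint that is not heavy. A vertex $v$ is \emph{huge} if $|B(v,r)|>\Delta r^3$. We only need to consider vertex pairs in the same component of $G$.

\paragraph{Clustering.}
We use a variant of the clustering in \cite{BV16}. Treating huge vertices separately makes its losses powers of $r$ rather than of $n$.

Let $v$ be heavy and not huge. Then $|B(v,r/20^k)|\ge\Delta$ and $|B(v,r)|\le\Delta\omega^k$. So we can choose a radius $r_v\in\{r/20,\dots,r/20^k\}$ with
\begin{equation}\label{eq:doubling}
|B(v,20r_v)|\le\omega|B(v,r_v)|.
\end{equation}
For each of the $k$ radii, take a maximal set of vertices that have this radius and are pairwise more than twice this radius apart. These are the \emph{ordinary centers}. Every heavy vertex that is not huge is within distance $2r_c$ of some ordinary center $c$.

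For an ordinary center $c$, let $X_c=B(c,8r_c)$. Note that $|X_c|\le\Delta r^3$. We claim that
\begin{equation}\label{eq:overlap}
\text{every vertex lies in at most $k\omega$ of the sets $X_c$.}
\end{equation}
Indeed, among the centers of one radius whose sets contain a given vertex, let $c$ minimize $|B(c,r_c)|$. The balls of radius $r_c$ around all these centers are disjoint and lie in $B(c,17r_c)$. By \eqref{eq:doubling}, there are at most $\omega$ of them.

The range $(2r_c,4r_c]$ contains at least $r_c$ integers. Choose one of them, $R_c$, such that at most $|X_c|/r_c$ vertices are at distance exactly $R_c$ from $c$. These vertices form the \emph{boundary} of $c$. Any shortest path between two vertices of $B(c,R_c)$ lies in $X_c$ and has length at most $r$.

Next take a maximal set of huge vertices that are pairwise more than $2r$ apart. These are the \emph{huge centers}, and there are at most $n/(\Delta r^3)$ of them. For each huge center $c$, choose a set $Z_c\subseteq B(c,r)$ of $\Delta r^2$ vertices. Let $Z$ be the union of these sets and the boundaries of all ordinary centers. By \eqref{eq:overlap},
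\[
|Z|=O_\eps(\omega n/r).
\]
For an ordinary center $c$, put $Z_c=Z\cap B(c,R_c)$. Call $c$ \emph{small} if $|Z_c|\le\Delta r$, and \emph{large} otherwise. Using \eqref{eq:overlap} again,
\begin{equation}\label{eq:sums}
\sum_{c\text{ ordinary}}|X_c|=O_\eps(\omega n),\qquad \sum_{c\text{ ordinary}}|Z_c|=O_\eps(\omega^2n/r).
\end{equation}

\paragraph{Decomposing a shortest path.}
Fix a shortest path $\pi$ for each pair $s,t$. Cut $\pi$ into \emph{segments} at every vertex that is huge or belongs to $Z$. A segment is \emph{free} if all its edges are light, or if both its ends lie in $Z_c$ for one small center $c$.

\begin{proposition}\label{prop:segments}
A segment that is not free has length at most $r$. If it is also neither the first nor the last segment, then it has a huge end, or both its ends lie in $Z_c$ for one large center $c$.
\end{proposition}
\begin{proof}
The segment contains an edge with two heavy endpoints. If both are huge, the segment is this edge and we are done. Otherwise it contains a vertex within distance $2r_c<R_c$ of an ordinary center $c$. No interior vertex of the segment is on the boundary of $c$, so the segment lies in $B(c,R_c)$ and has length at most $r$. If it is not first or last and has no huge end, then both its ends lie in $Z_c$. Since it is not free, $c$ is large.
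\end{proof}

Assign a center to each segment that is not free, first or last. If the segment has a huge end, use a huge center within distance $2r$ of that end. Otherwise use the large center from Proposition \ref{prop:segments}.

Now form \emph{pieces} from left to right. Take the first assigned segment that is not yet in a piece, and let $c$ be its center. The next piece runs from the start of this segment to the end of the last segment assigned to $c$. We call $c$ the center of the piece, and call the piece large or huge accordingly. The pieces have the following properties.
\begin{itemize}
\item They are edge-disjoint and have distinct centers.
\item Both ends of a piece are within distance $3r$ of its center, so it has length at most $6r$. Both ends of a large piece with center $c$ lie in $B(c,R_c)$.
\item Every segment outside the pieces is free, first or last.
\end{itemize}

To form the \emph{head} of $\pi$, take pieces in order from $s$. Stop after taking $r$ pieces, after taking a huge piece, or when no pieces remain, whichever happens first. Form the \emph{tail} in the same way from $t$. Pieces in neither are \emph{middle} pieces. Let $S_\pi$ and $T_\pi$ be the unions of the sets $Z_c$ over the centers of the head and of the tail, respectively.

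If $\pi$ has a middle piece, then the head and the tail each contain a huge piece or $r$ large pieces. In that case \eqref{eq:overlap} gives
\begin{equation}\label{eq:volume}
|S_\pi|,\ |T_\pi|\ \ge\ \frac{\Delta r^2}{k\omega}.
\end{equation}

\paragraph{Construction of $H$.}
The spanner is built by the procedure in Figure \ref{fig:procedure}. During the greedy phase we maintain a set of \emph{linked} pairs $(z,c)$, where $z\in Z$ and $c$ is a center. This set is initially empty.

\begin{figure}[h!]
\centering
\fbox{
\begin{minipage}{0.9\textwidth}
\textbf{Preprocessing Phase:}
\begin{enumerate}
\item Add all light edges and a $7$-spanner of $G$ to $H$.
\item For each small center $c$, add a minimal distance preserver in $G[X_c]$ for all pairs of vertices in $Z_c$.
\item For each large center $c$, add a $+6$ additive spanner of $G[X_c]$.
\end{enumerate}
\textbf{Greedy Phase:} Consider each fixed path $\pi$ that has a middle piece, in any order.
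\begin{enumerate}
\item If there are $z\in S_\pi$, $z'\in T_\pi$ and a center $c$ of a middle piece such that $(z,c)$ and $(z',c)$ are both linked, then \emph{skip} $\pi$.
\item Otherwise \emph{buy} all middle pieces of $\pi$. Link $(z,c)$ for every $z\in S_\pi\cup T_\pi$ and every center $c$ of a middle piece.
\end{enumerate}
\textbf{Final Phase:}
\begin{enumerate}
\item Add the edges of all bought huge pieces to $H$.
\item For each large center $c$, add a minimal distance preserver in $G[X_c]$ whose demands are the pairs of ends of the bought pieces with center $c$.
\end{enumerate}
\end{minipage}
}
\caption{The procedure that builds the spanner $H$.}
\label{fig:procedure}
\end{figure}

\paragraph{Bounding the error of $H$.}
Fix $s,t$ and their path $\pi$. Let $x$ and $y$ each be $s$, $t$, or an end of a piece. If every middle piece between $x$ and $y$ was bought, then
\begin{equation}\label{eq:anchors}
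d_H(x,y)\le d_G(x,y)+96r.
\end{equation}
To see this, note that free segments and bought pieces contribute no error. The head and tail have at most $2r$ large pieces in total, and each contributes at most $6$. The $7$-spanner handles what remains. The first and last segments contribute at most $6r$ each, and the at most two huge pieces in the head and tail contribute at most $36r$ each.

If $\pi$ was not skipped, then \eqref{eq:anchors} applies to $s,t$ and we are done.

Next consider a pair $(z,c)$ that was linked by some path. On that path, $z$ is within distance $4r$ of an end $x$ of a piece, and $c$ is within distance $3r$ of an end $y$ of a piece. By \eqref{eq:anchors} and the $7$-spanner,
\begin{equation}\label{eq:link}
d_H(z,c)\le 28r+\big(d_G(x,y)+96r\big)+21r\le d_G(z,c)+152r.
\end{equation}

Finally, suppose that $\pi$ was skipped because of $z$, $z'$ and $c$. Choose an end $x$ of a head piece within distance $4r$ of $z$, an end $y$ of the middle piece with center $c$, and an end $x'$ of a tail piece within distance $4r$ of $z'$. The vertices $s,x,y,x',t$ occur in this order on $\pi$. No middle piece lies between $s$ and $x$, or between $x'$ and $t$. Also $d_G(z,c)\le d_G(x,y)+7r$ and $d_G(c,z')\le d_G(y,x')+7r$. By \eqref{eq:anchors} and \eqref{eq:link},
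\begin{align*}
d_H(s,t)&\le d_H(s,x)+d_H(x,z)+d_H(z,c)+d_H(c,z')+d_H(z',x')+d_H(x',t)\\
&\le d_G(s,t)+(96+28+159+159+28+96)r\\
&=d_G(s,t)+566r.
\end{align*}

\paragraph{Bounding the size of $H$.}
The light edges and the $7$-spanner contribute $O(n\Delta+n^{5/4})=O(n\Delta)$ edges. Since $|X_c|\le\Delta r^3\le\Delta^3$, the $+6$ spanner of $G[X_c]$ has $O(\Delta|X_c|)$ edges. By \eqref{eq:sums}, these spanners contribute $O_\eps(\omega n\Delta)$ edges in total.

Lemma \ref{lem:preserver} applies to every preserver in the construction. By \eqref{eq:sums}, the number of edges added for small centers is at most
\[
\sum_{c\text{ small}}\big(\omega|Z_c|^2+\Delta|X_c|\big)\le\sum_{c\text{ small}}\big(\omega\Delta r|Z_c|+\Delta|X_c|\big)=O_\eps(\omega^3n\Delta).
\]
It remains to account for the final phase.

\begin{proposition}\label{prop:load}
For each center $c$, the number of bought pieces with center $c$ is $O_\eps(\omega^2\Delta^2r^2)$.
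\end{proposition}
\begin{proof}
A path $\pi$ has at most one piece with center $c$. If this piece is bought, then $\pi$ was not skipped. So just before the purchase, $c$ was linked to no vertex of $S_\pi$ or to no vertex of $T_\pi$. By \eqref{eq:volume}, the purchase links $c$ to at least $\Delta r^2/(k\omega)$ new vertices of $Z$. The number of such purchases is therefore at most
\[
\frac{k\omega|Z|}{\Delta r^2}=O_\eps\left(\frac{\omega^2n}{\Delta r^3}\right)=O_\eps(\omega^2\Delta^2r^2),
\]
where the last step uses $n\le\Delta^3r^5$.
\end{proof}

There are at most $n/(\Delta r^3)$ huge centers, and each piece has at most $6r$ edges. By Proposition \ref{prop:load}, the bought huge pieces contribute $O_\eps(\omega^2n\Delta)$ edges. By \eqref{eq:sums}, there are $O_\eps(\omega^2n/(\Delta r^2))$ large centers. By Lemma \ref{lem:preserver} and Proposition \ref{prop:load}, their preservers contribute at most
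\[
O_\eps\left(\frac{\omega^2n}{\Delta r^2}\right)\cdot\omega\cdot O_\eps(\omega^2\Delta^2r^2)+\Delta\sum_{c\text{ large}}|X_c|=O_\eps(\omega^5n\Delta)
\]
edges. This proves Lemma \ref{lem:spanner}.
\end{proof}

The main theorem follows by choosing the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps'=\eps/5$, $\delta=(\eps')^2/(4c_0)$ and $r=\lfloor\beta/566\rfloor$. If $r$ is below the threshold that Lemma \ref{lem:spanner} requires for $\eps'$, then $\beta=O_\eps(1)$, and the $+6$ spanner of Lemma \ref{lem:known} is small enough.

Otherwise let $\Delta=\lceil n^{1/3}/r^{5/3}\rceil$, so that $\Delta^3r^5\ge n$. Since $r\le n^\delta$ and $\delta\le1/20$, we have $\Delta\ge n^{1/4}\ge r^{c_0/(\eps')^2}$. Lemma \ref{lem:spanner}, applied with $\eps'$, gives a spanner with error $566r\le\beta$ and
\[
O_\eps(r^{\eps}n\Delta)=O_\eps\big(n^{4/3}/\beta^{5/3-\eps}\big)
\]
edges.
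\end{proof}

The line systems appear only in the analysis. Lemma \ref{lem:preserver} holds for every minimal preserver, so the algorithm can find its preservers by deleting unnecessary edges in any order.

\end{document}
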